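\documentclass[preprint,3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\begin{frontmatter}

\title{Integrals of $\omega$-Algebraic Series and the Measure of\\ Unambiguous $\omega$-Pushdown Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the enumeration theorem of Chomsky and Sch\"utzenberger (1963), counting the derivations of a context-free grammar leads to algebraic functions. We study the corresponding question for infinite words, where counting is replaced by integration against a Bernoulli measure. Every $\omega$-algebraic series over $\N^\infty$ has the form $\sum_j s_jt_j^\omega$. Our main results assume that no $t_j$ is \emph{null recurrent}, that is, of total weight one and infinite mean length. This condition is decidable.

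Our first main result states that the integral of such a series is an algebraic number or infinite. Our second main result computes the integral exactly for unambiguous series, from a single periodic word. Hence finite Markov chains can be model checked against unambiguous B\"uchi pushdown automata under the same condition. We remove the condition for languages with an unambiguous complement and, as regards algebraicity, for open languages. In general the null recurrent case remains open.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Chomsky and Sch\"utzenberger~\cite{CS} showed that the generating function of an unambiguous context-free language is algebraic. Much of the use of weights in formal language theory rests on this fact. It yields Semenov's algorithm for comparing an unambiguous grammar with a finite automaton (see~\cite{SS,KS}) and Flajolet's analytic proofs of inherent ambiguity~\cite{Flajolet}. Context-free languages of infinite words go back to Cohen and Gold~\cite{CG}, and their ambiguity was studied by Finkel~\cite{Finkel}. Their weighted version, the $\omega$-algebraic series, is developed in \'Esik, Kuich~\cite{EK}. Droste, Dziadek and Kuich~\cite{DDK} proved that these series are the behaviors of simple $\omega$-reset pushdown automata.

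We ask for the enumeration theorem of this theory. For a series over $\N^\infty$, the quantity to be determined is its integral, that is, the expected number of accepting runs on a random infinite word. For an unambiguous automaton this is the measure of the accepted language.

Two cases are known. For deterministic $\omega$-pushdown automata, Dubslaff, Baier and Berg~\cite{DBB} reduce the problem to the analysis of probabilistic pushdown automata~\cite{EKM,EY}. For unambiguous automata without a stack, Baier, Kiefer, Klein, M\"uller and Worrell~\cite{BKKMW} give a polynomial-time algorithm; see also Kiefer, Widdershoven~\cite{KW}. As explained in~\cite{BKKMW}, the difficulty is one of normalization. The equations for the infinite part of a run are homogeneous, and for $z=tz$ they reduce to $0=0$ in the case of interest. The missing equation is obtained in~\cite{BKKMW} from a \emph{cut}, a set of states that together accept almost every word exactly once. The search for a cut terminates because there are finitely many states. With a stack, a cut may consist of infinitely many configurations, and it is undecidable whether two configurations are reachable on a common word. We know of no earlier result that allows both a stack and unambiguous nondeterminism.

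Our first main result, Theorem~\ref{thm:first}, states that the integral of $\sum_j s_jt_j^\omega$ is algebraic or infinite if no $t_j$ is null recurrent. A finite value even lies in the number field generated by the total weights of the variables for finite words. So the $\omega$-operation creates no new irrationalities.

Our second main result, Theorem~\ref{thm:second}, computes the integral when the series is unambiguous. It rests on a closed formula for the measure of $t^\omega$ which only involves the factorizations of one periodic word. Unambiguity is needed here: without it, the value is not computable. Passing from universality to measure is needed as well, since universality is undecidable for the same series.

The proofs use three ingredients. We attach to $t$ a function on infinite words that is invariant under prepending a random letter and is therefore constant almost everywhere. We construct \emph{thin} periodic words, along which long derivations are exponentially unlikely. Following the invariant function along a thin word produces a linear relation between integer-valued functions, and this relation fixes the normalization. The first two ingredients are modeled on Sch\"utzenberger's theory of thin maximal codes and their degree, see~\cite{BPR}. That theory uses a word which is not a factor of any code word, and for context-free codes such a word need not exist.

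We do not obtain a theorem without exceptions. Null recurrent series are handled only for open languages and for languages with an unambiguous complement. The latter class includes the deterministic case.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:integrals} reduces the problem to a single power $t^\omega$. Thin words are constructed in Section~\ref{sec:thin}. Sections~\ref{sec:algebraic} and~\ref{sec:unambiguous} contain the two main results. Section~\ref{sec:null} deals with null recurrence, and Section~\ref{sec:automata} with automata and Markov chains.

\section{Preliminaries}\label{sec:prelim}

We work over $\N^\infty=\N\cup\{\infty\}$ with $0\cdot\infty=0$. An infinite product is $0$ if one of its factors is $0$, and otherwise it is the supremum of its partial products. Let $\Sigma$ be a finite alphabet. The coefficient of $u\in\Sigma^*$ in a series $s$ is written $(s,u)$, and $s$ is \emph{proper} if $(s,\epsilon)=0$. An \emph{$\omega$-series} is a map $\upsilon\colon\Sigma^\omega\to\N^\infty$. For a word $w$, let $w_{\le h}$ be its prefix of length $h$ and $w_{>h}$ the rest. For a series $s$ and a proper series $t$, put
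\[
(s\upsilon)(w)=\sum_{h\ge0}(s,w_{\le h})\,\upsilon(w_{>h}),\qquad
t^\omega(w)=\sum_{w=u_1u_2\cdots}\ \prod_{i\ge1}(t,u_i).
\]
We call the $u_i$ the \emph{blocks} of a factorization. Clearly $t^\omega=t\,t^\omega$.

By Theorem~5 and Corollary~6 of~\cite{DDK}, an $\omega$-series is \emph{$\omega$-algebraic} if and only if it has a \emph{representation}
\begin{equation}\label{eq:rep}
\upsilon=\sum_{1\le j\le l}s_jt_j^\omega
\end{equation}
with algebraic series $s_j$ and proper algebraic series $t_j$. We omit zero summands. Replacing $s_j$ by $s_jt_j$, we may take $s_j$ proper too.

Every nonzero proper algebraic series is the first component of the solution $\sigma=(\sigma_1,\dots,\sigma_n)$ of a system in Chomsky normal form (see~\cite{SS,KS,EK}),
\begin{equation}\label{eq:cnf}
x_i=\sum_{j,k}\alpha_{ijk}\,x_jx_k+\sum_{a\in\Sigma}\beta_{ia}\,a,\qquad 1\le i\le n.
\end{equation}
We read a coefficient as a number of parallel productions. Then $(\sigma_i,u)$ counts the derivation trees with root $x_i$ and yield $u$. We always assume that the system is \emph{reduced}, that is, every variable occurs in some tree with root $x_1$. In algorithmic statements, series are given by such systems. A \emph{context} is a tree with one hole, labeled by a variable.

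Fix a map $\pi\colon\Sigma\to\Q_{>0}$ with $\sum_a\pi(a)=1$ and extend it multiplicatively to words. Let $\mu$ be the completed product measure on $\Sigma^\omega$. All integrals are taken with respect to $\mu$. The \emph{weight} and the \emph{mean length} of a series are
\[
\pi(s)=\sum_u(s,u)\pi(u),\qquad \lambda(s)=\sum_u|u|\,(s,u)\pi(u).
\]
The weight of a tree or context is the $\pi$-value of its letters.

The vector $(\pi(\sigma_i))_i$ is the least solution in $[0,\infty]^n$ of~\eqref{eq:cnf} with each letter $a$ replaced by $\pi(a)$. It is thus definable in the first-order theory of the reals. By Tarski's theorem, each $\pi(\sigma_i)$ is infinite or algebraic, and it can be computed. Here, to \emph{compute} a real algebraic number means to find its minimal polynomial and an isolating interval. \emph{Throughout, $\K$ denotes the number field generated by the finite values $\pi(\sigma_i)$ of the systems under consideration.}

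For the rest of this section, assume $\pi(\sigma_1)<\infty$. Since the system is reduced, all its coefficients are then finite and $0<\pi(\sigma_i)<\infty$ for all $i$. Define matrices
\[
J'_{ij}=\sum_k\alpha_{ijk}\pi(\sigma_k),\qquad J''_{ik}=\sum_j\alpha_{ijk}\pi(\sigma_j),\qquad J=J'+J''.
\]
The next lemma is standard; compare~\cite{EY}.

\begin{lemma}\label{lem:jacobian}
The matrices $J'$ and $J''$ have spectral radius less than $1$. The matrix $J$ has spectral radius less than $1$ if and only if $\lambda(\sigma_1)<\infty$. In that case, all $\lambda(\sigma_i)$ are computable elements of $\K$, and there is a $\theta>1$ with $\sum_u(\sigma_i,u)\pi(u)\theta^{|u|}<\infty$ for all $i$.
\end{lemma}

\begin{proof}
Let $\tau_i=\sum_a\beta_{ia}\pi(a)$. The entry $(J^h)_{ij}$ is the total weight of the contexts with root $x_i$ and hole $x_j$ at depth $h$. The entry $(J'^h)_{ij}$ is the weight of those in which the hole is leftmost. Marking the leftmost leaf of a tree, or an arbitrary leaf, gives
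\[
\pi(\sigma_i)=\sum_{h\ge0}(J'^h\tau)_i,\qquad \lambda(\sigma_i)=\sum_{h\ge0}(J^h\tau)_i .
\]
For each $j$ there is an $e$ with $(J'^e\tau)_j>0$. Since $\sum_h(J'^h)_{ij}(J'^e\tau)_j\le\pi(\sigma_i)$, the series $\sum_hJ'^h$ converges. The case of $J''$ is symmetric.

If $\lambda(\sigma_1)<\infty$, the same argument shows that the first row of $\sum_hJ^h$ is finite. Every variable is reachable from $x_1$, so all rows are finite. Conversely, if $\sum_hJ^h$ converges, then $\lambda(\sigma_i)=((1-J)^{-1}\tau)_i\in\K$.

In that case, replace each letter $a$ in~\eqref{eq:cnf} by $\theta\pi(a)$. As $1-J$ is invertible, the implicit function theorem gives a positive real solution for some $\theta>1$. It bounds the least solution, whose components are the sums in question.
\end{proof}

For $y\in\Sigma^*$, define the vectors of \emph{prefix weights} and \emph{suffix weights}
\[
r_i(y)=\sum_{u\in\Sigma^+}(\sigma_i,yu)\pi(u),\qquad
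\ell_i(y)=\sum_{u\in\Sigma^+}\pi(u)(\sigma_i,uy).
\]
They are at most $\pi(\sigma_i)/\pi(y)$, and $r_i(\epsilon)=\ell_i(\epsilon)=\pi(\sigma_i)$. Let $y\ne\epsilon$. In a tree counted by $r_i(y)$, the yield of the left child of the root is either longer than $y$ or a prefix of $y$. This, and the mirror argument, give
\begin{equation}\label{eq:prefix}
r(y)=(1-J')^{-1}\sum_{\substack{y=y'y''\\ y'\ne\epsilon}}T'(y')\,r(y''),\qquad
\ell(y)=(1-J'')^{-1}\sum_{\substack{y=y'y''\\ y''\ne\epsilon}}T''(y'')\,\ell(y'),
\end{equation}
where $T'(u)_{ik}=\sum_j\alpha_{ijk}(\sigma_j,u)$ and $T''(u)_{ij}=\sum_k\alpha_{ijk}(\sigma_k,u)$. In particular, all $r_i(y)$ and $\ell_i(y)$ are computable elements of $\K$.

\section{Integrals of $\omega$-Algebraic Series}\label{sec:integrals}

Let $t=\sigma_1$ be a nonzero proper algebraic series. The set of words with at least $h$ factorizations, counted with multiplicity, is a projection of a Borel set. Hence $t^\omega$ is measurable for every completed Borel probability measure. We put $I(t)=\int t^\omega$. Since $\int s\upsilon=\pi(s)\int\upsilon$, the representation~\eqref{eq:rep} yields
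\begin{equation}\label{eq:sum}
\int\upsilon=\sum_j\pi(s_j)\,I(t_j).
\end{equation}

\begin{lemma}\label{lem:notrec}
If $\pi(t)<1$, then $I(t)=0$. If $\pi(t)>1$, then $I(t)\in\{0,\infty\}$.
\end{lemma}

\begin{proof}
The support of $t^\omega$ is contained in $\supp(t^h)\Sigma^\omega$, which has measure at most $\pi(t)^h$. This proves the first claim. The second follows from $I(t)=\pi(t)I(t)$.
\end{proof}

We call $t$ \emph{recurrent} if $\pi(t)=1$. A recurrent series is \emph{positive recurrent} if $\lambda(t)<\infty$ and \emph{null recurrent} otherwise. By Lemma~\ref{lem:jacobian}, these properties are decidable.

\begin{example}\label{ex:ab}
Let $\pi(a)=\pi(b)=1/2$. The series $ab^*$ and $b^*a$ are positive recurrent and become equal when the letters commute. Yet $I(ab^*)=1/2$ and $I(b^*a)=1$. So $I(t)$ is not determined by the generating function of $t$.
\end{example}

Let $t$ be recurrent, and put
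\[
g(y)=\sum_{y=y'y''}(t^*,y')\,r_1(y'')\in\K .
\]
Splitting off the first block gives
\begin{equation}\label{eq:g}
g(y)=r_1(y)+\sum_{\substack{y=y'y''\\ y'\ne\epsilon}}(t,y')\,g(y'').
\end{equation}
Let $\nu$ be the distribution of $U_1U_2\cdots$, where the $U_i$ are independent and equal $u$ with probability $(t,u)\pi(u)$. This measure is concentrated on the support of $t^\omega$.

\begin{lemma}\label{lem:cylinder}
For recurrent $t$ and all $y\in\Sigma^*$,
\[
\int t^\omega(yw)\,d\mu(w)=g(y)I(t)\qquad\text{and}\qquad \nu(y\Sigma^\omega)=\pi(y)g(y).
\]
\end{lemma}

\begin{proof}
In a factorization of $yw$, let $y'$ be the product of the blocks that end no later than $y$, and write $y=y'y''$. The next block is $y''u$ with $u\ne\epsilon$. Summing over $y'$ and $u$ gives both identities.
\end{proof}

\section{Thin Periodic Words}\label{sec:thin}

In this section and the next, \emph{$t=\sigma_1$ is positive recurrent}. Let $\delta=\min_i\pi(\sigma_i)$, so that $0<\delta\le1$. The \emph{factor weight} of a nonempty word $y$ is
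\[
f(y)=\sum_i\varphi_i(y),\qquad\text{where}\quad \varphi_i(y)=\sum_{u,u'\in\Sigma^*}\pi(u)\,(\sigma_i,uyu')\,\pi(u').
\]
Thus $f(y)$ is the total weight of all trees with a marked occurrence of $y$, where only the unmarked letters are weighted. It is finite because $\pi(y)\varphi_i(y)\le\lambda(\sigma_i)$. For $|y|\ge2$, the occurrence lies below one child of the root or is split between the two. Hence
\begin{equation}\label{eq:phi}
\varphi_i(y)=(J\varphi(y))_i+\sum_{j,k}\alpha_{ijk}\sum_{\substack{y=y'y''\\ y',y''\ne\epsilon}}\big((\sigma_j,y')+\ell_j(y')\big)\big((\sigma_k,y'')+r_k(y'')\big),
\end{equation}
so $f(y)$ is a computable element of $\K$.

A word $v\in\Sigma^+$ is \emph{thin with threshold $m\ge2$} if
\[
f(y)\le\frac{\delta}{4m}\qquad\text{for every factor $y$ of $v^\omega$ with }m\le|y|\le2m .
\]
This is a decidable property of the pair $(v,m)$.

\begin{lemma}\label{lem:exists}
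A thin word exists, and one can be computed together with a threshold.
\end{lemma}

\begin{proof}
With $\theta>1$ from Lemma~\ref{lem:jacobian}, there is a constant $C$ such that, for all $h\ge1$,
\[
\sum_{|y|=h}\pi(y)f(y)=\sum_i\sum_{|u|\ge h}(|u|-h+1)\,(\sigma_i,u)\pi(u)\le C\theta^{-h}.
\]
Choose $v$ of length $2m$ at random according to $\pi$. A factor of $v^\omega$ of given length $h\le2m$ at a given position is then distributed according to $\pi$. There are $2m$ positions and $m+1$ lengths to consider. The expected sum of the corresponding factor weights is at most $2m(m+1)C\theta^{-m}$, which is less than $\delta/(4m)$ for large $m$. So a thin word exists, and it is found by enumeration.
\end{proof}

Fix a thin word $v$ with threshold $m$. Let $f_h$ be the largest factor weight of a factor of $v^\omega$ of length $h$. The following lemma turns the finite condition in the definition into a statement about all lengths.

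\begin{lemma}\label{lem:decay}
\begin{enumerate}
\item[(i)] No factor of $v^\omega$ of length at least $m$ lies in the support of any $\sigma_i$.
\item[(ii)] $\sum_{h\ge1}f_h<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A binary tree with at least $m$ leaves has a subtree with between $m$ and $2m$ leaves. The yield $y$ of this subtree satisfies $f(y)\ge1$, so it is not a factor of $v^\omega$.

(ii) Let $y$ be a factor of $v^\omega$ of length $h\ge2m$, and consider a tree with a marked occurrence of $y$. Call a node \emph{inner} if all its leaves are marked. The maximal inner nodes divide $y$ into pieces, and by (i) each piece is shorter than $m$. Hence $y=y'y''$, where $m\le|y'|\le2m-1$ and $y'$ ends where a piece ends.

The lowest common ancestor of the last letter of $y'$ and the first letter of $y''$ is not inner. Therefore the yield of its right child begins with all of $y''$, or the yield of its left child ends with all of $y'$.

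Consider the first case, and cut off the right child. We obtain a tree whose yield begins with $y''$, and a context whose hole is a right child and directly follows a marked occurrence of $y'$. The trees obtained in this way have total weight at most $f(y'')$. Let $c_i$ be the total weight of all contexts of the described kind with hole $x_i$. Filling the hole with an arbitrary tree gives a tree with a marked occurrence of $y'$. This operation is injective: the hole is recovered as the right child of the lowest common ancestor of the last marked letter and the next letter. Thus $\sum_ic_i\pi(\sigma_i)\le f(y')$, and the first case contributes at most $f(y')f(y'')/\delta$ to $f(y)$. The second case is symmetric.

Summing over the possible lengths of $y'$, we get
\[
f_h\le\frac2\delta\sum_{j=m}^{2m-1}f_jf_{h-j}\le\frac1{2m}\sum_{j=m}^{2m-1}f_{h-j}\qquad(h\ge2m).
\]
It follows that $\sum_{2m\le h\le H}f_h\le\frac12\sum_{h\le H}f_h$ for every $H$. Hence $\sum_hf_h\le2\sum_{h<2m}f_h$.
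\end{proof}

Let $N=|v|$. Let $z_j$ be the prefix and $y_j$ the suffix of length $j$ of $v^j$.

\begin{lemma}\label{lem:rational}
For every positive multiple $P$ of $N$ and every $i\ge0$, the power series
\[
\sum_{e\ge0}g(y_{i+eP})X^e\qquad\text{and}\qquad\sum_{e\ge0}\ell_1(z_{i+eP})X^e
\]
are computable elements of $\K(X)$.
\end{lemma}

\begin{proof}
Apply~\eqref{eq:prefix} and~\eqref{eq:g} to $y=y_j$ with $j\ge m$. By Lemma~\ref{lem:decay}(i), only terms with $|y'|<m$ are nonzero. For these, $y''=y_{j-|y'|}$, and $y'$ depends only on its length and on $j$ modulo $N$. So the vectors $(r(y_j),g(y_j))$ satisfy a linear recurrence of order less than $m$, with coefficients in $\K$ that have period $N$.

Collect $m$ consecutive vectors in a single vector $\xi_j$. Then $\xi_{j+P}=M\xi_j$ for large $j$, where the matrix $M$ over $\K$ depends only on $j$ modulo $N$. This proves the first claim. The second follows in the same way from the recurrence for $\ell$.
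\end{proof}

\section{Algebraicity of the Integral}\label{sec:algebraic}

Write $\chi=t^\omega$, $I=I(t)$ and $\lambda=\lambda(t)$. For $y\ne\epsilon$, let
\[
d(y)=\sum_{u\in\Sigma^*}\pi(u)(t,uy)=(t,y)+\ell_1(y),
\]
and define $D\colon\Sigma^\omega\to[0,\infty]$ by
\[
D(w)=\sum_{h\ge1}d(w_{\le h})\,\chi(w_{>h}).
\]
So $D(w)$ counts the factorizations of $w$ whose first block may begin to the left of $w$, the missing letters being weighted by $\pi$. Note that $\chi\le D$.

\begin{lemma}\label{lem:constant}
If $I<\infty$, then $D=\lambda I$ almost everywhere.
\end{lemma}

\begin{proof}
We have $\int D=I\sum_{y\ne\epsilon}\pi(y)d(y)=\lambda I$. Consider the operator $(\mathcal LF)(w)=\sum_a\pi(a)F(aw)$. We use the identities $\sum_a\pi(a)d(ay)=\ell_1(y)$, $\ell_1(\epsilon)=1$ and $\chi=t\chi$ to obtain
\[
(\mathcal LD)(w)=\chi(w)+\sum_{h\ge1}\ell_1(w_{\le h})\chi(w_{>h})
=\sum_{h\ge1}\big((t,w_{\le h})+\ell_1(w_{\le h})\big)\chi(w_{>h})=D(w).
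\]
The operator $\mathcal L$ is a contraction of $L^1(\mu)$. If $F$ depends only on the first $h$ letters, then $\mathcal L^hF=\int F$. Such functions are dense, so $\mathcal L^hF\to\int F$ in $L^1(\mu)$ for every integrable $F$. Now take $F=D$.
\end{proof}

Next we evaluate $D$ at $v^ew$ and let $e$ grow.

\begin{lemma}\label{lem:limit}
Let $I<\infty$. There is a positive multiple $P$ of $N$ such that, for almost every $w$, the following hold.
\begin{enumerate}
\item[(i)] For each $i\in\mathbb Z$, the limit $\chi_i(w)=\lim_{e\to\infty}\chi(y_{i+eP}w)$ exists and is an integer between $0$ and $\lambda I$.
\item[(ii)] $\sum_{h\ge1}d(z_h)\,\chi_{-h}(w)=\lambda I$.
\item[(iii)] If $h\ge1$ and $\chi_{-h}(w)>0$, then $\chi((v^\omega)_{>h})>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:constant}, almost every $w$ satisfies $\chi(yw)\le D(yw)=\lambda I$ for all $y\in\Sigma^*$ simultaneously. Put
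\[
\eta_j(w)=\sum_{h\ge1}(t,y_jw_{\le h})\chi(w_{>h}),\qquad
R_e(w)=\sum_{h\ge1}d(v^ew_{\le h})\chi(w_{>h}).
\]
Then $\int\eta_j\le f_jI$ and $\int R_e\le f_{eN}I$. By Lemma~\ref{lem:decay}(ii), the sums $\sum_j\eta_j(w)$ and $\sum_eR_e(w)$ are finite for almost every $w$. Fix a word $w$ with all these properties. Since $\eta_j(w)$ is an integer, it is zero for all $j$ from some $j_0\ge m$ on.

(i) By $\chi=t\chi$ and Lemma~\ref{lem:decay}(i),
\begin{equation}\label{eq:chirec}
\chi(y_jw)=\sum_{1\le h<m}\big(t,(y_j)_{\le h}\big)\,\chi(y_{j-h}w)\qquad(j\ge j_0).
\end{equation}
Consider the tuple $\big(j\bmod N,\ \chi(y_{j-1}w),\dots,\chi(y_{j-m+1}w)\big)$. It lies in a finite set $Z$ that does not depend on $w$, and $|Z|\ge N$. By~\eqref{eq:chirec}, for $j\ge j_0$ it determines the next tuple. So the sequence of tuples is ultimately periodic with period $P=|Z|!$.

(ii) We have
\[
\lambda I=D(v^ew)=\sum_{1\le h\le eN}d(z_h)\,\chi(y_{eN-h}w)+R_e(w).
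\]
Let $eN$ tend to infinity through the multiples of $P$. Then $R_e(w)\to0$. The terms of the sum are bounded by $f_h\lambda I$, so dominated convergence applies.

(iii) For infinitely many $j\equiv-h\pmod N$ we have $\chi(y_jw)>0$. For such $j$, repeated use of~\eqref{eq:chirec} shows that a prefix of $y_j$ of length more than $j-j_0$ is a product of words from $\supp(t)$, each shorter than $m$. Moreover, $y_j$ is a prefix of $(v^\omega)_{>h}$. K\"onig's lemma gives an infinite factorization of this word.
\end{proof}

We can now prove our first main result.

\begin{theorem}\label{thm:first}
Let $\upsilon=\sum_js_jt_j^\omega$ be an $\omega$-algebraic series over $\N^\infty$ such that no $t_j$ is null recurrent. Then $\int\upsilon\in\K\cup\{\infty\}$. In particular, the integral is algebraic or infinite.
\end{theorem}

\begin{proof}
By~\eqref{eq:sum} and Lemma~\ref{lem:notrec}, it suffices to show $I\in\K$ for a positive recurrent $t$ with $0<I<\infty$.

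The functions $\chi_i$ of Lemma~\ref{lem:limit} depend only on $i$ modulo $P$. Let $E\subseteq\N^P$ be the finite set of values that $(\chi_0,\dots,\chi_{P-1})$ takes with positive probability. Consider the linear equations
\[
\sum_{0\le i<P}q_i\,n_i=1\qquad\big((n_0,\dots,n_{P-1})\in E\big)
\]
in the unknowns $q_i$. Dividing Lemma~\ref{lem:limit}(ii) by $\lambda I$ shows that they have a real solution. Their coefficients are integers, so they have a rational solution. With this solution, $\sum_iq_i\chi_i=1$ almost everywhere.

By Lemma~\ref{lem:cylinder} and bounded convergence, the limit $\gamma_i=\lim_eg(y_{i+eP})$ exists and $\int\chi_i=\gamma_iI$. By Abel's theorem, $\gamma_i$ is the value at $X=1$ of $(1-X)\sum_eg(y_{i+eP})X^e$. Lemma~\ref{lem:rational} therefore gives $\gamma_i\in\K$. Integrating $\sum_iq_i\chi_i=1$, we find $I=1/\sum_iq_i\gamma_i\in\K$.
\end{proof}

The theorem cannot be made effective in this generality.

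\begin{example}\label{ex:noneffective}
Let $\Sigma=\Sigma_0\cup\{\#\}$ with $\#\notin\Sigma_0$ and $\Sigma_0\ne\emptyset$. Let $s$ be an algebraic series whose support is a given context-free language $K\subseteq\Sigma_0^*$ containing $\epsilon$. Put $t=c\,s\#$ for an integer $c>1/\pi(\#)$. Then $\pi(t)>1$. If $K=\Sigma_0^*$, then $t^\omega=\infty$ almost everywhere. Otherwise $t^\omega=0$ almost everywhere. So it is undecidable whether $I(t)$ is $0$ or $\infty$.
\end{example}

\section{Unambiguous $\omega$-Algebraic Series}\label{sec:unambiguous}

An $\omega$-series is \emph{unambiguous} if all its values are $0$ or $1$. Its integral is then the measure of its support. If~\eqref{eq:rep} is unambiguous, so is each $t_j^\omega$, because $\upsilon(uw)\ge(s_j,u)\,t_j^\omega(w)$.

A single word has measure zero. Nevertheless, for unambiguous series every single word gives a lower bound on the measure.

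\begin{lemma}\label{lem:lower}
Let $t$ be positive recurrent and let $t^\omega$ be unambiguous. Then $D(w)\le\lambda(t)I(t)$ for every $w\in\Sigma^\omega$.
\end{lemma}

\begin{proof}
For $0<\theta<1$, let $\pi_\theta(u)=\pi(u)\theta^{|u|}$. Define $g_\theta$ and $D_\theta$ like $g$ and $D$, with $\pi_\theta$ in place of $\pi$. Fix $y\in\Sigma^*$. By unambiguity,
\[
\sum_{u\in\Sigma^*}\pi_\theta(u)\,\chi(yuw)\le\frac1{1-\theta}.
\]
On the left, keep only the factorizations in which some block ends at a letter of $u$. Such a factorization determines $y=y'y''$, $u=u_1u_2u_3$ with $u_1\ne\epsilon$, and $h\ge1$. It consists of a factorization of $y'$, the block $y''u_1$, a factorization of $u_2$, the block $u_3w_{\le h}$, and a factorization of $w_{>h}$. These parts can be chosen independently. Hence
\[
g_\theta(y)\cdot\frac1{1-\pi_\theta(t)}\cdot D_\theta(w)\le\frac1{1-\theta}.
\]
Since $\pi(t)=1$, we have $1-\pi_\theta(t)=\sum_u(t,u)\pi(u)(1-\theta^{|u|})\le(1-\theta)\lambda$. Letting $\theta$ increase to $1$ gives $g(y)D(w)\le\lambda$.

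By Lemma~\ref{lem:cylinder}, the inequality $D(w)\,\nu\le\lambda\mu$ holds on all cylinders, and hence on all measurable sets. Apply it to the support of $\chi$, which has $\nu$-measure $1$ and $\mu$-measure $I$.
\end{proof}

The bound is attained at every thin periodic word.

\begin{theorem}\label{thm:formula}
Let $t$ be positive recurrent, let $t^\omega$ be unambiguous, and let $v$ be thin. Then
\[
I(t)=\frac{D(v^\omega)}{\lambda(t)}=\frac1{\lambda(t)}\sum_{h\ge1}d(z_h)\;t^\omega\big((v^\omega)_{>h}\big).
\]
This number is a computable element of $\K$, and it is at least $1/\lambda(t)$.
\end{theorem}

\begin{proof}
We have $I\le1$, so Lemma~\ref{lem:limit} applies. Choose a word $w$ for which its conclusions hold. Since $\chi\le1$, part (iii) gives $\chi_{-h}(w)\le\chi((v^\omega)_{>h})$. By part (ii), $\lambda I\le D(v^\omega)$. Lemma~\ref{lem:lower} gives the reverse inequality. For $u\in\supp(t)$ it also gives $\lambda I\ge D(u^\omega)\ge\chi(u^\omega)=1$.

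It remains to compute $D(v^\omega)$. Form the graph on $\mathbb Z/N\mathbb Z$ with an edge from $h$ to $h+j$ whenever $j<m$ and the prefix of length $j$ of $(v^\omega)_{>h}$ lies in $\supp(t)$. By Lemma~\ref{lem:decay}(i), $\chi((v^\omega)_{>h})=1$ if and only if an infinite path starts at $h$. So these values are computable and depend only on $h$ modulo $N$.

Furthermore, $d(z_h)=\ell_1(z_h)$ for $h\ge m$. The sum of the $\ell_1(z_h)$ over a residue class modulo $N$ converges by Lemma~\ref{lem:decay}(ii). By Abel's theorem it is the value at $X=1$ of a rational function from Lemma~\ref{lem:rational}.
\end{proof}

Our second main result follows.

\begin{theorem}\label{thm:second}
Let $\upsilon=\sum_js_jt_j^\omega$ be an unambiguous $\omega$-algebraic series such that no $t_j$ is null recurrent. Then the measure of its support is an algebraic number that can be computed from $\pi$ and the representation.
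\end{theorem}

\begin{proof}
Each $I(t_j)$ is at most $1$. If $t_j$ is not recurrent, then $I(t_j)=0$ by Lemma~\ref{lem:notrec}. Otherwise, find a thin word by Lemma~\ref{lem:exists} and compute $I(t_j)$ by Theorem~\ref{thm:formula}. Then evaluate~\eqref{eq:sum}.
\end{proof}

\begin{example}\label{ex:walk}
Let $\pi(a)=p$ and $\pi(b)=q=1-p$, and let $t$ solve $t=a+ttb$. In Chomsky normal form,
\[
x_1=a+x_1x_2,\qquad x_2=x_1x_3,\qquad x_3=b .
\]
Read $a$ as a step up and $b$ as a step down. Then $t^\omega$ is the characteristic series of the walks that stay above their starting point and tend to $+\infty$. The blocks end at the last visits to the heights $1,2,\dots$, so no finite prefix determines where a block ends. Moreover, every finite word is a factor of a word in $\supp(t)$.

The series $t$ is null recurrent for $p=1/2$. For $p>1/2$ it is positive recurrent with $\lambda(t)=1/(2p-1)$. In that case,~\eqref{eq:prefix} and~\eqref{eq:phi} give $f(a^h)=O((q/p)^h)$, so $v=a$ is thin. The only word of $\supp(t)$ that ends in $a$ is $a$ itself. Hence $D(a^\omega)=1$, and Theorem~\ref{thm:formula} gives $I(t)=2p-1$, the classical probability that the walk stays positive.
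\end{example}

The next example shows that Theorem~\ref{thm:second} has no counterpart for universality. It is in the spirit of B\"ohm, G\"oller, Halfon and Hofman~\cite{BGHH}, who proved that equivalence of deterministic B\"uchi one-counter automata is undecidable.

\begin{example}\label{ex:universality}
Let $K_1,K_2\subseteq\Sigma_0^*$ be deterministic context-free languages. Let $A_i$ and $\bar A_i$ be the characteristic series of $K_i\#$ and $(\Sigma_0^*\setminus K_i)\#$, and put $B=A_1+\bar A_1$. These series are algebraic. Consider
\[
\upsilon=B^*\Sigma_0^\omega+(\epsilon+B^*\bar A_2)A_2^\omega+(A_1^*\bar A_1A_2^*\bar A_2)^\omega .
\]
The first summand accepts the words with finitely many $\#$. The second accepts those other words in which all but finitely many $\#$-separated pieces lie in $K_2$. The third accepts the words with infinitely many pieces outside $K_1$ and infinitely many outside $K_2$. So $\upsilon$ is unambiguous. No null recurrent series occurs, since $\lambda(B)<\infty$ and since $\bar A_i\ne0$ implies $\pi(A_i)<1$. The support of $\upsilon$ is all of $\Sigma^\omega$ if and only if $K_1\subseteq K_2$, and this is undecidable~\cite{GG}.
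\end{example}

\section{Null Recurrent Series}\label{sec:null}

For null recurrent $t$, the mean length in Lemma~\ref{lem:constant} is infinite and the argument breaks down. We can still normalize whenever the language is known to contain almost all of some cylinder.

Let~\eqref{eq:rep} be unambiguous with support $L$. The supports $L_j$ of the summands are pairwise disjoint. Call $j$ \emph{relevant} if $t_j$ is recurrent and $\pi(s_j)<\infty$. For all other $j$ we have $\mu(L_j)=0$, by Lemma~\ref{lem:notrec} and~\eqref{eq:sum}.

For relevant $j$, let $\nu_j$ be the finite measure obtained by choosing a prefix $u$ with weight $(s_j,u)\pi(u)$ and continuing it according to the measure $\nu$ of $t_j$. It is concentrated on $L_j$. Let $g_j$ be the function $g$ of $t_j$, and let $\rho_j$ be the prefix weight $r_1$ of $s_j$. Distinguishing whether $u$ is longer than $y$, Lemma~\ref{lem:cylinder} gives
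\begin{equation}\label{eq:nuj}
\nu_j(y\Sigma^\omega)=\pi(y)\Big(\rho_j(y)+\sum_{y=y'y''}(s_j,y')g_j(y'')\Big),\qquad
\mu(L_j\cap y\Sigma^\omega)=I(t_j)\,\nu_j(y\Sigma^\omega).
\end{equation}
The numbers $\nu_j(y\Sigma^\omega)$ are computable elements of $\K$; this does not use finiteness of $\lambda(t_j)$.

\begin{lemma}\label{lem:interior}
Suppose $\mu(y\Sigma^\omega\setminus L)=0$. If $j$ is relevant and $\nu_j(y\Sigma^\omega)>0$, then $I(t_j)$ lies in $\K$ and can be computed, given $y$.
\end{lemma}

\begin{proof}
Let $Y$ be the set of these indices $j$. By~\eqref{eq:nuj},
\[
\sum_{j\in Y}I(t_j)\,\nu_j(yu\Sigma^\omega)=\pi(yu)\qquad(u\in\Sigma^*).
\]
The restrictions of the $\nu_j$, $j\in Y$, to $y\Sigma^\omega$ are nonzero and concentrated on disjoint sets. So they are linearly independent. Measures are determined by their values on cylinders, and hence the vectors $(\nu_j(yu\Sigma^\omega))_{j\in Y}$ span $\mathbb R^Y$. Enumerate words $u$ until a basis is found, and solve the corresponding equations over $\K$.
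\end{proof}

\begin{theorem}\label{thm:null}
Let $L$ be the support of an unambiguous $\omega$-algebraic series $\upsilon$. Null recurrence is allowed.
\begin{enumerate}
\item[(i)] If $L$ is open, then $\mu(L)$ is algebraic.
\item[(ii)] Let $\upsilon'$ be an unambiguous $\omega$-algebraic series whose support $L'$ satisfies $L\cap L'=\emptyset$ and $\mu(L\cup L')=1$. Then $\mu(L)$ is algebraic and can be computed from representations of $\upsilon$ and $\upsilon'$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The set $L$ is a countable union of cylinders. If $\mu(L_j)>0$, then $j$ is relevant, and $L_j$ meets one of these cylinders in a set of positive measure. Apply~\eqref{eq:nuj}, Lemma~\ref{lem:interior} and~\eqref{eq:sum}.

(ii) Apply Lemma~\ref{lem:interior} to $\upsilon+\upsilon'$ with $y=\epsilon$.
\end{proof}

Deterministic $\omega$-context-free languages are unambiguous and closed under complement (see~\cite{Finkel}), so they fall under part (ii). Part (i) allows transcendence arguments in the style of Flajolet~\cite{Flajolet}. We use one to show that the measure of the support need not be algebraic once the value $2$ is allowed.

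\begin{example}\label{ex:trans}
Let $\pi$ be uniform on $\{a,b,c\}$, and let $C=\{a^hba^{2h}b\mid h\ge1\}$. The languages
\[
L_1=ab\,C^*c\,\Sigma^\omega\qquad\text{and}\qquad L_2=C^*a^+b\,c\,\Sigma^\omega
\]
are open, have $\omega$-algebraic characteristic series, and have rational measure. Their intersection is the disjoint union of the cylinders $ab\,a^2b\,a^4b\cdots a^{4^h}b\,c\,\Sigma^\omega$ for $h\ge0$. Its measure is
\[
\xi=\sum_{h\ge0}3^{-e_h},\qquad e_h=2^{2h+1}+2h+1 .
\]
Since $e_{h+1}/e_h\to4$, infinitely many partial sums $p/q$ satisfy $0<|\xi-p/q|<2q^{-3}$. By Roth's theorem~\cite{Roth}, $\xi$ is transcendental, and hence so is $\mu(L_1\cup L_2)$. By Theorem~\ref{thm:null}(i), the characteristic series of $L_1\cup L_2$ is not $\omega$-algebraic.
\end{example}

\section{Simple $\omega$-Reset Pushdown Automata and Markov Chains}\label{sec:automata}

A \emph{simple $\omega$-reset pushdown automaton} $\mathfrak A$, as in~\cite{DDK}, has a finite set $Q$ of states, some of them initial and some repeated. It starts with an empty stack. Each transition reads one letter and either pushes a symbol, pops a specified symbol, or ignores the stack. A run is accepting if it visits repeated states infinitely often. We read weights from $\N^\infty$ as numbers of parallel copies, so that the behavior on an infinite word is the number of accepting runs. By~\cite{DDK}, every $\omega$-algebraic series arises in this way. The automaton is \emph{unambiguous} if its behavior is.

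We derive a representation~\eqref{eq:rep} from $\mathfrak A$, using the decomposition of a run at its stack minima as in~\cite{EKM}. A \emph{segment} is a computation that starts with a push and ends with the matching pop. Let $b^1_{p,q}$ count the segments from $p$ to $q$ that enter a repeated state, and let $b^0_{p,q}$ count the others. These series are proper and, by the triple construction, effectively algebraic.

Every infinite run splits uniquely into \emph{steps}. A step is an outermost segment, or a single transition outside all segments; the latter ignores the stack or pushes a symbol that is never popped. Conversely, every infinite sequence of steps with matching states is a run with this decomposition.

Form the graph on $Q\times\{0,1\}$ whose edge from $(p,e)$ to $(q,e')$ is labeled by the series of the steps from $p$ to $q$ that enter a repeated state (if $e'=1$) or do not (if $e'=0$). Paths start in $(p,0)$ with $p$ initial. Number the vertices in $Q\times\{1\}$ as $1,\dots,l$. Let $t_j$ count the nonempty paths from $j$ to $j$ with no intermediate vertex in $\{1,\dots,j\}$. Let $s_j$ count the paths from a start vertex to $j$ whose last earlier visit to $\{1,\dots,j\}$, if there is one, is not to $j$. Classifying the accepting runs by the least $j$ visited infinitely often shows that the behavior is $\sum_js_jt_j^\omega$.

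We call $\mathfrak A$ \emph{null recurrent} if some $t_j$ with $s_j\ne0$ is null recurrent. We call it \emph{subcritical} if all $\lambda(b^e_{p,q})$ are finite. Both properties are decidable. An automaton without stack is subcritical.

\begin{lemma}\label{lem:subcritical}
A subcritical automaton is not null recurrent.
\end{lemma}

\begin{proof}
Suppose $\pi(t_j)=1$. Let $M$ be the matrix of edge labels between the vertices that occur as intermediate vertices of paths counted by $t_j$. Since $\pi(t_j)$ is finite, $\sum_h\pi(M)^h$ converges. Now $\lambda(t_j)$ is a polynomial in the entries of this sum and in the weights and mean lengths of the edge labels. All of these are finite.
\end{proof}

Let $\mathcal M$ be a finite Markov chain with an initial state, rational probabilities, and transitions labeled by letters of $\Sigma$. Let $c$ be a common denominator of the probabilities. Assigning the appropriate number of digits from $\{1,\dots,c\}$ to each transition turns $\mathcal M$ into a deterministic transducer. It maps the uniform measure on $\{1,\dots,c\}^\omega$ to the distribution of the label sequence of $\mathcal M$.

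The product $\mathcal M\times\mathfrak A$ of this transducer with $\mathfrak A$ is again a simple $\omega$-reset pushdown automaton. Its accepting runs on a digit sequence correspond bijectively to those of $\mathfrak A$ on the output. Null recurrence and subcriticality of the product refer to the uniform measure.

\begin{corollary}\label{cor:markov}
Let $\mathcal M$ be a Markov chain and $\mathfrak A$ a simple $\omega$-reset pushdown automaton with language $L$. Assume that $\mathcal M\times\mathfrak A$ is not null recurrent.
\begin{enumerate}
\item[(i)] The expected number of accepting runs is algebraic or infinite.
\item[(ii)] If $\mathfrak A$ is unambiguous, then $\Pr_{\mathcal M}(L)$ is a computable algebraic number. In particular, it can be compared with any rational number, and almost-sure acceptance is decidable.
\item[(iii)] If $\mathfrak A$ is unambiguous and $\mathcal M\times\mathfrak A$ is subcritical, then $\Pr_{\mathcal M}(L\cap R)$ is computable for every $\omega$-regular language $R$. In particular, inclusion in either direction and equality of $L$ and $R$, up to a set of probability zero, are decidable.
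\end{enumerate}
\end{corollary}

\begin{proof}
Parts (i) and (ii) are Theorems~\ref{thm:first} and~\ref{thm:second} applied to the product.

For (iii), take a deterministic Muller automaton for the preimage of $R$ under the transducer. Almost surely, its run enters a bottom strongly connected component and visits every state of that component infinitely often. So, up to a null set, the preimage consists of the words that lead into an accepting bottom component.

Form the product of this automaton with $\mathcal M\times\mathfrak A$. Declare a state repeated if it is repeated in $\mathcal M\times\mathfrak A$ and lies over an accepting bottom component. The result is unambiguous. It is also subcritical, because each of its segment series is bounded coefficientwise by a series $b^0_{p,q}+b^1_{p,q}$ of $\mathcal M\times\mathfrak A$. By Lemma~\ref{lem:subcritical} and Theorem~\ref{thm:second}, we can compute $\Pr_{\mathcal M}(L\cap R)$. It remains to compare this number with $\Pr_{\mathcal M}(L)$ and $\Pr_{\mathcal M}(R)$.
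\end{proof}

\section{Discussion}

Apart from null recurrence, we have carried two classical consequences of the theory of algebraic series over to infinite words. Counting leads to algebraic numbers, and an unambiguous automaton can be compared with a finite automaton. By Example~\ref{ex:universality}, the comparison has to be made up to null sets.

The main question left open is whether Theorems~\ref{thm:first} and~\ref{thm:second} hold for null recurrent series without the hypotheses of Theorem~\ref{thm:null}. Both zero and positive measure occur there. For $p=1/2$, the series $t$ of Example~\ref{ex:walk} has $I(t)=0$, whereas its mirror image is a prefix code of weight one and has integral $1$. We know of no unambiguous $\omega$-context-free language of transcendental measure.

We have not estimated the complexity of our algorithm. The thin word is found by search, and its length depends on how close the spectral radius of $J$ is to $1$. In particular, we do not recover the polynomial time bound of~\cite{BKKMW} for automata without stack.

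Finally, Corollary~\ref{cor:markov}(iii) requires one of the two languages to be $\omega$-regular. Two languages $K_1\#\Sigma^\omega$ and $K_2\#\Sigma^\omega$, with $\#$ not occurring in $K_1$ or $K_2$, agree almost everywhere only if $K_1=K_2$. So a test for two unambiguous pushdown automata would bear directly on the equivalence problem for unambiguous context-free grammars~\cite{SS,KS}. That problem is not resolved here.

\end{document}
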